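\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Ha{\mathcal H}
\def\F{\mathfrak F}
\def\En{\mathfrak R}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\DeclareMathOperator{\Osc}{Osc}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the minimality of balls\dots]{A short proof of the minimality of balls for general Gamow type functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carazzato, Fusco and Pratelli proved that, at fixed volume, balls are the only minimizers of the perimeter plus a small multiple of a repulsive energy with a radial, decreasing and locally integrable kernel. We give a short proof of their theorem, which compares the ball directly with an arbitrary set by counting the pairs of points where the set fails to be radially ordered.
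\end{abstract}

\maketitle

\section{Introduction}

In Gamow's liquid drop model, a nucleus is a subset of $\R^3$ held together by surface tension and pushed apart by Coulomb repulsion. Allowing any dimension $N\geq 2$ and any kernel $g:\R^N\setminus\{0\}\to[0,+\infty)$, one is led to the functional
\[
\F_\eps(E)=P(E)+\eps\,\En(E)\,,\qquad\text{where}\qquad \En(E)=\iint_{E\times E} g(y-x)\,dy\,dx\,.
\]
It is to be minimized among sets having the volume $\omega_N$ of the unit ball $B$. For the Riesz kernels $g(x)=|x|^{\alpha-N}$, $0<\alpha<N$, a small $\eps$ corresponds by scaling to a small drop. Whenever $g$ is radial and decreasing, the ball is the best set for the first term and the worst for the second, and one asks whether it remains an exact minimizer for small positive $\eps$.

For the Riesz kernels, a positive answer was given by Kn\"upfer and Muratov~\cite{KM1,KM2} for $N=2$, and for $N\leq 7$ and $\alpha>1$, by Julin~\cite{J} for $\alpha=2$, by Bonacini and Cristoferi~\cite{BC} for $\alpha>1$, and by Figalli, Fusco, Maggi, Millot and Morini~\cite{F2M3} in all cases. In the physical case the optimal range of $\eps$ has recently been found by Chodosh and Gianocca~\cite{CG}.

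For a general radial kernel, written also as a function of $t=|x|$, the energy of the ball can be finite only if $g$ is \emph{admissible}, that is,
\begin{equation}\label{admissible}
\int_0^1 g(t)\,t^{N-1}\,dt<+\infty\,.
\end{equation}
After the work of Novaga and Pratelli~\cite{NP} on positive definite kernels in the plane, Carazzato, Fusco and Pratelli~\cite{CFP} settled the question for all decreasing admissible kernels in every dimension. The purpose of this note is to give a short proof of their result, in the following quantitative form. Here $B_r$ is the open ball with radius $r$ centered at the origin, ``decreasing'' is meant in the weak sense, and sets are identified when they agree almost everywhere.

\begin{maintheorem}[Minimality of balls for small $\eps$]\label{main}
Let $N\geq 2$, and assume that $g$ is radial, decreasing and admissible. Every set of finite perimeter $E\subseteq\R^N$ with $|E|=\omega_N$ satisfies
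\begin{equation}\label{deficits}
\En(B)-\En(E)\leq C_N\,\|g\|_{L^1(B_2)}\,\big(P(E)-P(B)\big)\,,
\end{equation}
where $C_N$ depends only on $N$. In particular, there is $\bar\eps>0$ such that, for $0<\eps<\bar\eps$, the minimizers of $\F_\eps$ with volume $\omega_N$ are exactly the translates of $B$.
\end{maintheorem}

The proof in~\cite{CFP} starts from the existence of minimizers, uses regularity theory to write them as graphs over the sphere, and applies Fuglede's estimate~\cite{F} to the perimeter. Most of the work then goes into an expansion of $\En$ around the ball. This is delicate because the potential of the ball need not be Lipschitz, so that several terms which are not quadratically small must be shown to cancel. For $N=3$ the theorem also follows by integration from a recent estimate of Deng and Luo~\cite[Lemma~2.5]{DL} on the overlap of a set with its translates, whose proof uses compactness, regularity and the Willmore inequality. The analogue of~\eqref{deficits} for fractional perimeters is in~\cite{DNRV}, and it has been obtained with an explicit constant, by slicing, in~\cite{FI+}.

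Our proof contains no expansion, and it does not need the existence or the regularity of minimizers of $\F_\eps$. Call a pair of points $(x,y)$ an \emph{inversion} of $E$ if
\[
|x|<|y|\,,\qquad x\notin E\,,\qquad y\in E\,.
\]
Balls centered at the origin have no inversions. We first observe that $\En(B)-\En(E)$ is at most twice the integral of $g(y-x)$ over the inversions. We then join $x$ to $y$ by a logarithmic spiral. This curve enters $E$ while moving away from the origin, which cannot happen where the outer normal of $E$ is $x/|x|$. Averaging over the spirals, we bound the inversions by the $L^2$ distance between the normal and $x/|x|$. After a translation, the square of this distance is controlled by $P(E)-P(B)$, thanks to the quantitative isoperimetric inequality of Fusco and Julin~\cite{FJ}. This inequality, which does not involve any kernel $g$, is the only substantial result that we quote. It takes the place of the preliminary step of~\cite{CFP}, and it plays no role in the estimate of $\En$, see Remark~\ref{graphs}.

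The idea of applying~\cite{FJ} to the liquid drop model is due to Julin~\cite{J}, whose argument relies on the positive definiteness of the Newtonian kernel and on the Poisson equation. The identity behind our first step is a form of the nonlocal calibration of Cabr\'e~\cite{C}, see also Pagliari~\cite{P}, for the foliation by concentric spheres. The nested tangent balls used in that step appear also in~\cite[Lemma~2.4]{CFP}. The average over spirals is a computation of Crofton type, and it adapts the integration along great circles of~\cite[Lemma~2.2]{CFP}.

\section{Proof of the main result}

Throughout this section $C$ denotes a constant depending only on $N$, which may change from line to line, and $t^+=\max\{t,0\}$. Since $B$ has diameter $2$, replacing $g$ by $g\chi_{B_2}$ leaves $\En(B)$ unchanged and does not increase $\En(E)$. Hence, in proving~\eqref{deficits}, we can and do assume that
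\begin{equation}\label{support}
g=0\quad\text{outside } B_2\,.
\end{equation}
In particular $g\in L^1(\R^N)$, by~\eqref{admissible} and monotonicity.

We begin by recalling the isoperimetric inequality that we need. For a set $E$ with finite volume and perimeter, and with outer normal $\nu_E$, we put
\begin{equation}\label{defosc}
\Osc(E)=P(E)-\int_E\frac{N-1}{|x|}\,dx=\frac12\int_{\partial^*E}\Big|\nu_E(x)-\frac{x}{|x|}\Big|^2\,d\Ha^{N-1}(x)\,.
\end{equation}
The two expressions agree by the divergence theorem, and we will only use the first one.

\begin{theorem}[Fusco and Julin~\cite{FJ}]\label{thmFJ}
For every set of finite perimeter $E\subseteq\R^N$ with $|E|=\omega_N$ there is $z\in\R^N$ such that $\Osc(E-z)\leq C\big(P(E)-P(B)\big)$.
\end{theorem}

The result is stated in this form in~\cite[Theorem~2.1]{J}. Its original proof uses regularity theory, and a proof which avoids it has been given by Hensel and Laux~\cite{HL}.

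Let us now turn to the nonlocal term. We measure the inversions of $E$ by
\[
I(E)=\iint_{\{|x|<|y|\}} g(y-x)\big(\chi_E(y)-\chi_E(x)\big)^+\,dy\,dx\,.
\]

\begin{lemma}[Inversions control the loss of energy]\label{leminv}
If $|E|=\omega_N$, then $\En(B)-\En(E)\leq 2I(E)$.
\end{lemma}
\begin{proof}
Since $g$ is radial, the integral $\int_{B_{|y|}}g(y-x)\,dx$ depends only on $r=|y|$, and it equals
\[
\psi(r)=\int_{B_r+r{\rm e}_1}g(z)\,dz\leq\|g\|_{L^1}\,.
\]
The balls $B_r+r{\rm e}_1=\{|z|^2<2rz_1\}$ grow with $r$, so $\psi$ is increasing. Integrating over $y\in E$, and distinguishing whether or not $x$ belongs to $E$, we find
\[
\int_E\psi(|y|)\,dy=\frac12\,\En(E)+I(E)\,,\qquad\text{and in the same way}\qquad \int_B\psi(|y|)\,dy=\frac12\,\En(B)\,.
\]
The first integral is at least as large as the second, because $\psi(|y|)\geq\psi(1)$ on $E\setminus B$, $\psi(|y|)\leq\psi(1)$ on $B\setminus E$, and these two sets have equal volume.
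\end{proof}

The next step is to estimate the inversions contained in the annulus $A=\{1/2<|x|<2\}$. It is convenient to do so for a smooth function in place of $\chi_E$.

\begin{lemma}[Integration along spirals]\label{lemspi}
For every $f\in {\rm C}^1_c(\R^N)$ one has
\begin{equation}\label{spiral}
\iint_{\{\frac12<|x|<|y|<2\}} g(y-x)\big(f(y)-f(x)\big)^+\,dy\,dx
\leq C\|g\|_{L^1}\int_{\R^N}\Big(|\nabla f|+\nabla f\cdot\frac{x}{|x|}\Big)\,dx\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of the orthonormal pairs $(\omega,\tau)$ in $\R^N$, with the measure $d\mu=d\Ha^{N-2}(\tau)\,d\Ha^{N-1}(\omega)$. For $\theta\in\R$ set
\[
\omega_\theta=\omega\cos\theta+\tau\sin\theta\,,\qquad \tau_\theta=\tau\cos\theta-\omega\sin\theta\,.
\]
Up to a factor, $\mu$ is the only finite measure invariant under the transitive action of $O(N)$ on $\Sigma$. The map $(\omega,\tau)\mapsto(\omega_\theta,\tau_\theta)$ commutes with this action, hence it preserves $\mu$.

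Almost every $(x,\xi)\in\R^N\times\R^N$ has a unique representation $x=e^s\omega$, $\xi=a\omega+\theta\tau$ with $s,a\in\R$, $\theta>0$ and $(\omega,\tau)\in\Sigma$. In these coordinates
\[
d\lambda:=|x|^{-N}\,d\xi\,dx=\theta^{N-2}\,ds\,da\,d\theta\,d\mu\,.
\]
For $0\leq t\leq 1$ we define
\[
x_t=e^{s+ta}\,\omega_{t\theta}\,,\qquad \xi_t=a\,\omega_{t\theta}+\theta\,\tau_{t\theta}\,,\qquad\text{so that}\qquad \frac{d}{dt}\,x_t=|x_t|\,\xi_t\,.
\]
The map $(x,\xi)\mapsto(x_t,\xi_t)$, which is the geodesic flow of the cylinder $\R\times\Sph^{N-1}$, reads
\[
(s,a,\theta,\omega,\tau)\mapsto(s+ta,\,a,\,\theta,\,\omega_{t\theta},\,\tau_{t\theta})\,.
\]
Therefore it preserves $\lambda$, as well as $|\xi|$ and $a=\xi\cdot x/|x|$.

For fixed $x$, the endpoint $y=x_1$ covers almost all of $\{|y|>|x|\}$ exactly once as $\xi$ ranges over $\{a>0,\ 0<\theta<\pi\}$, and $dy=|y|^N(\sin\theta/\theta)^{N-2}\,d\xi$. For $x,y\in A$ we have then $dy\,dx\leq 4^N d\lambda$, and also
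\[
|y-x|^2=4|x||y|\Big(\sinh^2\frac a2+\sin^2\frac\theta2\Big)\geq\frac{a^2}4+\frac{\theta^2}{\pi^2}\geq\frac{|\xi|^2}{16}\,,
\]
which gives $g(y-x)\leq g(\xi/4)$. Moreover $|x_t|$ is increasing, so the whole curve stays in $A$ and
\[
\big(f(y)-f(x)\big)^+\leq\int_0^1\chi_A(x_t)\,|x_t|\,\big(\nabla f(x_t)\cdot\xi_t\big)^+\,dt\,.
\]
Consequently, the left hand side of~\eqref{spiral} is at most
\begin{equation}\label{afterflow}\begin{split}
4^N\int_0^1\iint_{\{a>0\}}& g(\xi/4)\,\chi_A(x_t)\,|x_t|\,\big(\nabla f(x_t)\cdot\xi_t\big)^+\,d\lambda\,dt\\
&=4^N\int_A|x|^{1-N}\int_{\{\xi\cdot x>0\}}g(\xi/4)\,\big(\nabla f(x)\cdot\xi\big)^+\,d\xi\,dx\,,
\end{split}\end{equation}
where the equality holds because, by the invariance above, the integral in $d\lambda$ does not depend on $t$.

It remains to compute the integral in $\xi$. Let $\kappa=\int_{\R^N}g(\xi/4)\,(\xi\cdot{\rm e}_1)^+\,d\xi$, and notice that $\kappa\leq C\|g\|_{L^1}$ by~\eqref{support}. Since $g$ is radial, for every $v\in\R^N$ we have
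\[
\int_{\{\xi\cdot x>0\}}g(\xi/4)\,|v\cdot\xi|\,d\xi=\kappa|v|\,,\qquad
\int_{\{\xi\cdot x>0\}}g(\xi/4)\,v\cdot\xi\,d\xi=\kappa\,v\cdot\frac x{|x|}\,.
\]
Indeed, the first integrand is even, so its integral is half of that over $\R^N$, while in the second integral the component of $v$ orthogonal to $x$ gives no contribution. As $2t^+=|t|+t$, the inner integral in the last line of~\eqref{afterflow} equals $\frac\kappa2\big(|\nabla f|+\nabla f\cdot x/|x|\big)$. This quantity is nonnegative on $\R^N\setminus\{0\}$, and $|x|^{1-N}\leq 2^{N-1}$ on $A$, so~\eqref{spiral} follows.
\end{proof}

The two lemmas together yield the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ have finite perimeter and volume $\omega_N$. We write $I(E)=I_1+I_2$, where $I_1$ is the contribution of the inversions with both points in $A$.

To estimate $I_1$, take nonnegative functions $f_k\in{\rm C}^1_c(\R^N)$ with $f_k\to\chi_E$ almost everywhere and $\int|\nabla f_k|\,dx\to P(E)$, obtained as usual by mollification and cut-off. An integration by parts gives
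\[
\int_{\R^N}\nabla f_k\cdot\frac x{|x|}\,dx=-\int_{\R^N}\frac{N-1}{|x|}\,f_k\,dx\,.
\]
We insert this in~\eqref{spiral}, move this term to the left hand side, and apply Fatou's lemma to both the integrals on that side. By~\eqref{defosc}, the result is
\[
I_1\leq C\|g\|_{L^1}\Osc(E)\,.
\]

An inversion which contributes to $I_2$ has either $|x|\leq 1/2$ and $x\notin E$, or $|y|\geq 2$ and $y\in E$. In both cases one of its points lies in $(E\Delta B)\setminus A$, hence $I_2\leq\|g\|_{L^1}\,|(E\Delta B)\setminus A|$. On the other hand, since $P(E)\geq P(B)=\int_B\frac{N-1}{|x|}\,dx$ and $|B\setminus E|=|E\setminus B|$,
\[
\Osc(E)\geq\int_B\frac{N-1}{|x|}\,dx-\int_E\frac{N-1}{|x|}\,dx
=(N-1)\int_{E\Delta B}\Big|\frac1{|x|}-1\Big|\,dx\geq\frac12\,\big|(E\Delta B)\setminus A\big|\,.
\]
Thus $I_2\leq 2\|g\|_{L^1}\Osc(E)$, and Lemma~\ref{leminv} gives
\begin{equation}\label{key}
\En(B)-\En(E)\leq C\|g\|_{L^1(B_2)}\Osc(E)\,.
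\end{equation}
Since $\En$ is invariant under translations, we obtain~\eqref{deficits} by applying~\eqref{key} to the set $E-z$ of Theorem~\ref{thmFJ}.

As observed at the beginning of the section, \eqref{deficits} then holds also without the assumption~\eqref{support}. For the original kernel we deduce that
\[
\F_\eps(E)-\F_\eps(B)\geq\Big(1-\eps\,C_N\|g\|_{L^1(B_2)}\Big)\big(P(E)-P(B)\big)\,.
\]
Choose $\bar\eps>0$ with $\bar\eps\,C_N\|g\|_{L^1(B_2)}\leq 1$, and let $0<\eps<\bar\eps$. By the isoperimetric inequality and its equality case, the right hand side is strictly positive unless $E$ is a translate of $B$. Sets of infinite perimeter have infinite energy, while $\F_\eps(B)$ is finite, so the minimizers are exactly the translates of $B$.
\end{proof}

\begin{remark}\label{graphs}
Theorem~\ref{thmFJ} was not used to prove~\eqref{key}. If $E=\{\rho\,\omega:\ \omega\in\Sph^{N-1},\ 0\leq\rho<1+u(\omega)\}$ has volume $\omega_N$, with $u\in{\rm C}^1(\Sph^{N-1})$ and $|u|\leq 1/2$, then
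\[
\Osc(E)=\int_{\Sph^{N-1}}(1+u)^{N-2}\Big(\sqrt{(1+u)^2+|\nabla u|^2}-(1+u)\Big)\,d\Ha^{N-1}\leq C\|\nabla u\|_{L^2(\Sph^{N-1})}^2\,.
\]
Hence~\eqref{key} contains as a special case the bound $\En(B)-\En(E)\leq C(N,g)\|u\|^2_{W^{1,2}}$, which is the object of Lemmas~2.2--2.4 and of the final computation in~\cite{CFP}. One may therefore also deduce the minimality of balls from~\eqref{key} as is done there, using the existence and regularity of minimizers and Fuglede's estimate instead of Theorem~\ref{thmFJ}.
\end{remark}

\end{document}
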